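\documentclass[DIV=11]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Nbh}{N}
\DeclareMathOperator{\comp}{c}
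\DeclareMathOperator{\bdry}{d}
\DeclareMathOperator{\cn}{k}

\title{The complexity of geometric and analytic ranks of 3-tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  The geometric rank of a $3$-tensor is the codimension of the zero set of the
  corresponding bilinear map. Kopparty, Moshkovitz, and Zuiddam left open
  whether it is hard to compute. We show that over every field, computing it is
  polynomial-time equivalent to computing the dimension of an arbitrary
  intersection of homogeneous quadrics. Moreover, geometric rank and, over each
  finite field, analytic rank are NP-hard to approximate within any factor below
  $4-2\sqrt2$.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{2020 Mathematics Subject
Classification.} 15A69, 68Q17, 14Q20, 05C69, 20E45}}

\section{Introduction}

\subsection{Ranks of bilinear maps}

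Let $K$ be a field with algebraic closure $\bar K$. We regard a $3$-tensor over
$K$ as a bilinear map $\beta\colon K^{d_1}\times K^{d_2}\to K^{d_3}$. Algorithms
receive $\beta$ as its full array of coefficients. Put
\[
  Z(\beta)=\{(x,y)\in \bar K^{d_1}\times\bar K^{d_2}:\beta(x,y)=0\}.
\]
The \textbf{geometric rank} of $\beta$, introduced by Kopparty, Moshkovitz, and
Zuiddam~\cite{KMZ}, is
\[
  \GR(\beta)=d_1+d_2-\dim Z(\beta).
\]
If $K=\FF_q$, then $\bias(\beta)$ denotes the probability that $\beta(x,y)=0$
for uniformly random $x\in K^{d_1}$ and $y\in K^{d_2}$. The \textbf{analytic
rank} of Gowers and Wolf~\cite{GW} is $\AR(\beta)=-\log_q\bias(\beta)$. Finally,
the \textbf{slice rank} $\SR(\beta)$ (see \cite{ST}) is the minimum of
\[
  \codim X+\codim Y+\dim\langle\beta(X,Y)\rangle
\]
over all subspaces $X\le K^{d_1}$ and $Y\le K^{d_2}$.

\begin{ex}
  \label{ex:basic}
  \quad
  \begin{enumerate}[(i)]
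  \item Multiplication of $n\times n$ matrices has geometric rank
    $\lceil 3n^2/4\rceil$. This was used in \cite{KMZ} to determine its border
    subrank.
  \item\label{ex:cross} The cross product on $K^3$ has geometric rank $2$ and
    slice rank $3$.
  \item\label{ex:monomial} Suppose that the coordinates of $\beta$ are the
    monomials $x_uy_v$, where $uv$ runs through the edges of a bipartite graph.
    Then $Z(\beta)$ is a union of coordinate subspaces, and $\GR(\beta)$ is the
    least size of a vertex cover. It can thus be found in polynomial time.
  \end{enumerate}
\end{ex}

\subsection{Known results: the complexity of tensor ranks}

H{\aa}stad~\cite{Has} proved that tensor rank is NP-hard. Shitov~\cite{Shi} and
Schaefer and \v{S}tefankovi\v{c}~\cite{SS} later showed that it is exactly as
hard as solving polynomial equations over the ground field. Slice rank is
NP-hard by work of Bl\"aser et al.~\cite{BILPS}, which Brand, Kaski, and
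Wang~\cite{BKW} extended to symmetric variants.

For geometric rank, the authors of \cite{KMZ} recorded the upper bounds that
follow from work of Koiran~\cite{Koi}. For integer tensors, deciding whether
$\GR(\beta)\le r$ is in PSPACE, and it is in AM under the Generalised Riemann
Hypothesis. They remarked that they knew of no hardness result. This leaves the
following problem, which we solve.

\begin{question}
  \label{qu:main}
  How hard is it to compute the geometric rank of a $3$-tensor?
\end{question}

The three ranks above agree up to constant factors \cite{AKZ,CM,Lov}. They are
not equal, however (Example~\ref{ex:basic}\ref{ex:cross}), so the hardness of
slice rank does not transfer. Nor does the hardness of computing dimensions of
general varieties. Indeed, $Z(\beta)$ always contains the linear spaces
$\{x=0\}$ and $\{y=0\}$. The usual encodings of equations by bilinear ones place
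the interesting solutions in components that are smaller than these two spaces.

Order three is the essential case. For tensors of order $k\ge4$, the
construction in Example~\ref{ex:basic}\ref{ex:monomial} yields vertex covers of
$(k-1)$-partite $(k-1)$-uniform hypergraphs, and that problem is already
NP-hard; see \cite{GSS}.

\subsection{The bilinear maps $\beta_\Gamma$ and $\beta_f$}
\label{ss:maps}

Let $\Gamma=(V,E)$ be a graph with ordered vertex set. Define
\[
  \beta_\Gamma\colon K^V\times K^V\to K^E,\qquad
  \beta_\Gamma(x,y)_{uv}=x_uy_v-x_vy_u\quad(uv\in E,\ u<v).
\]
This is the commutator map of the graphical group of $\Gamma$.
Rossmann~\cite{Ros} counted the conjugacy classes of these groups by showing
that the rank of $\beta_\Gamma(x,\cdot)$ depends only on the support of $x$. He
then obtained a hardness result by reading off a graph invariant from the
extremal terms of the resulting sum over supports. We apply this method to
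Question~\ref{qu:main}.

The useful case is that of a leaf attached to a vertex $u$. The new edge lowers
the dimension of the solution set by one whenever $(x_u,y_u)\ne(0,0)$. This
cancels the dimension gained from one non-zero coordinate at $u$, but not that
gained from two. Attaching a leaf to every vertex therefore removes the
advantage of the spaces $\{x=0\}$ and $\{y=0\}$.

Our main construction is a matrix version of a leaf, in which column spaces take
the place of supports. Let $f=(f_1,\dotsc,f_m)$ be quadratic forms over $K$ in
$n\ge1$ variables. Write $f_j(v)=v^\top C_jv$ with $C_j$ upper triangular, and
set $\mu=2n-1$. For pairs $(x,a)$ and $(y,b)$ in
$\Mat_n(K)\times\Mat_{n\times\mu}(K)$, define
\begin{equation}
  \label{eq:betaf}
  \beta_f\bigl((x,a),(y,b)\bigr)=
  \Bigl((x_i\wedge y_k)_{1\le i,k\le n},\ \ (x^\top C_j\,y)_{1\le j\le m},\ \
  xb-ya\Bigr),
\end{equation}
where $x_i$ and $y_k$ are the columns of $x$ and $y$. This map is bilinear and
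has size polynomial in $n$ and $m$. Each of its coefficients is $0$, $\pm1$, or
a coefficient of some $f_j$. For $n=1$ and $m=0$, it is $\beta_\Gamma$ for a
single edge $\Gamma$.

\subsection{Main results}

Let $W_f\subset\bar K^n$ be the cone of common zeros of $f_1,\dotsc,f_m$, and
let $P_f$ be the corresponding projective variety. Let $R_{n,r}(q)$ be the
number of $n\times n$ matrices of rank $r$ over $\FF_q$.

\begin{thmabc}
  \label{thm:universal}
  Over every field,
  \[
    \GR(\beta_f)=2n^2-\dim W_f.
  \]
  If $K=\FF_q$, then moreover
  \[
    q^{2n^2}\bias(\beta_f)=1+2\sum_{r=1}^nR_{n,r}(q)\,q^{-\mu r}
    +q^{-\mu}(q^n-1)^2\,\card{P_f(\FF_q)}.
  \]
\end{thmabc}

\begin{ex}
  For an integer tensor, the geometric rank is the lower limit of the analytic
  ranks of its reductions modulo primes $p$; see \cite{KMZ}. The limit need not
  exist. Take $n=2$ and the single form $v_1^2+v_2^2$. Then $\GR(\beta_f)=7$.
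  The analytic rank modulo $p$ tends to $7$ along $p\equiv1\pmod4$, and to $8$
  along $p\equiv3\pmod4$.
\end{ex}

Theorem~\ref{thm:universal} answers Question~\ref{qu:main}.

\begin{corabc}
  \label{cor:complexity}
  Fix a field $K$.
  \begin{enumerate}[(i)]
  \item\label{cor:equiv} Each of the following problems has a polynomial-time
    many-one reduction to the other.
    \begin{enumerate}[(a)]
    \item Given a $3$-tensor $\beta$ and an integer $r$, decide whether
      $\GR(\beta)\le r$.
    \item Given quadratic forms $f$ and an integer $d$, decide whether
      $\dim W_f\ge d$.
    \end{enumerate}
  \item\label{cor:NP} Computing the geometric rank of a $3$-tensor with entries
    in $\{0,\pm1\}$ is NP-hard.
  \item\label{cor:sharpP} If $K$ is finite, then computing the bias of a
    $3$-tensor is \#P-hard.
  \end{enumerate}
\end{corabc}

Computing geometric rank is thus at least as hard as deciding whether a system
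of quadratic forms has a non-trivial zero over $\bar K$. The reductions in
\ref{cor:equiv} only copy coefficients and write $0$ or $\pm1$, so they do not
depend on how field elements are encoded.

Our second result rules out good approximations. To \textbf{approximate} a
quantity $\rho$ \textbf{within a factor} $\lambda$ means to return a number
between $\rho$ and $\lambda\rho$. If $K$ is infinite, then the inputs below have
entries in its prime field.

\begin{thmabc}
  \label{thm:gap}
  Fix a field $K$ and $\varepsilon>0$. Let $\rho$ be $\GR$, $\SR$, or (for
  finite $K$) $\AR$.
  \begin{enumerate}[(i)]
  \item\label{thm:gap1} It is NP-hard to approximate $\rho$ on $3$-tensors over
    $K$ within a factor $4-2\sqrt2-\varepsilon$.
  \item\label{thm:gap2} Assume the Unique Games Conjecture. Unless
    $\mathrm{NP}\subset\mathrm{BPP}$, no randomised polynomial-time algorithm
    approximates $\rho$ on $3$-tensors over $K$ within a factor
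    $3/2-\varepsilon$.
  \end{enumerate}
\end{thmabc}

Here $4-2\sqrt2\approx1.17$. The proof of \ref{thm:gap1} has a group-theoretic
consequence.

\begin{corabc}
  \label{cor:groups}
  For each prime $p$, there exists $\kappa>0$ such that the following task is
  NP-hard. Given generators of a permutation $p$-group of degree $N$ and class
  at most $2$, approximate its number of conjugacy classes within a factor
  $2^{\kappa N}$.
\end{corabc}

A permutation $p$-group of degree $N$ has order at most $2^N$, so only the value
of $\kappa$ can be improved.

\subsection{Related work}

The variety $Z(\beta_\Gamma)$ is cut out by the binomial edge ideal of $\Gamma$,
whose dimension was determined by Herzog et al.~\cite{HHHKR}. Their formula
involves a close relative of the scattering number, which is NP-hard to
compute~\cite{KKM}. Corollary~\ref{cor:complexity}\ref{cor:NP} alone could be
assembled from these sources, although we have not seen this pointed out.
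Blomenhofer and Lovitz~\cite{BL} observed that the dimension of an individual
rank locus of a space of matrices is NP-hard to compute. Geometric rank depends
only on the best of these loci, and the difficulty lies in forcing a prescribed
locus to be the best one.

The first two blocks of \eqref{eq:betaf} follow the familiar passage from
quadratic to bilinear equations; cf.\ \cite{HL}. Our analysis of the third block
resembles the treatment of matrix multiplication in \cite{KMZ}. Hypergraph
covers were linked to slice rank in \cite{ST}, and this link was used to prove
hardness in \cite{BILPS}. Diaconis and Zhong~\cite{DZ} gave a Monte Carlo method
for estimating class numbers. Corollary~\ref{cor:groups} limits what any such
method can guarantee in the worst case.

\subsection{Open problems: approximation thresholds}

We do not determine the best factor in Theorem~\ref{thm:gap}.

\begin{question}
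  Is it NP-hard to approximate the geometric rank of a $3$-tensor within some
  factor greater than $3/2$?
\end{question}

All tensors in our proof of Theorem~\ref{thm:gap} have equal geometric and slice
rank (with high probability, in part \ref{thm:gap2}). A larger factor may
require tensors for which these ranks differ.

\subsection{Overview}

Elementary properties of the three ranks are collected in \S\ref{s:basic}. In
\S\ref{s:graphs}, we compute these ranks for graphs with leaves attached.
Theorem~\ref{thm:universal} and Corollary~\ref{cor:complexity} are proved in
\S\ref{s:universal}. We pass from graphs to hypergraphs in \S\ref{s:hyper} and
deduce Theorem~\ref{thm:gap} in \S\ref{s:gap}. Class numbers are the subject of
\S\ref{s:groups}.

\subsection{Notation}

Graphs are finite and simple. For $\Gamma=(V,E)$ and $U\subset V$, let $\Nbh[U]$
consist of $U$ and all neighbours of its elements. Put
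$\bdry(U)=\card{\Nbh[U]\setminus U}$, and let $\comp(U)$ be the number of
connected components of the induced subgraph $\Gamma[U]$. The independence
number of $\Gamma$ is $\alpha(\Gamma)$. The support of a vector is the set of
indices of its non-zero coordinates.

\section{Elementary properties of ranks}
\label{s:basic}

We use the following standard fact throughout. If a morphism maps a
constructible set onto a constructible set $B$ and all fibres have dimension
$e$, then the source has dimension $\dim B+e$.

For example, partition $\bar K^{d_1}$ into finitely many non-empty constructible
sets $X_s$ such that $\beta(x,\cdot)$ has constant rank $r_s$ for $x\in X_s$.
Projecting $Z(\beta)$ onto the first factor gives
\begin{equation}
  \label{eq:strata}
  \GR(\beta)=\min_s\,(\codim X_s+r_s).
\end{equation}
Over $\FF_q$, the same projection gives
\begin{equation}
  \label{eq:bias}
  \bias(\beta)=q^{-d_1}\sum_{x\in\FF_q^{d_1}}q^{-\rk\beta(x,\cdot)}.
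\end{equation}

The next two lemmas are well known; cf.\ \cite{KMZ,Lov,CM}.

\begin{lemma}
  \label{lem:SR}
  $\GR(\beta)\le\SR(\beta)$. If $K$ is finite, then $\AR(\beta)\le\SR(\beta)$.
\end{lemma}
\begin{proof}
  Let $X$ and $Y$ attain the slice rank, and put
  $r=\dim\langle\beta(X,Y)\rangle$. For each $x\in X$, the restriction of
  $\beta(x,\cdot)$ to $Y$ has rank at most $r$. The same holds after extending
  scalars to $\bar K$. Hence $Z(\beta)$ has dimension at least
  $D=\dim X+\dim Y-r$, and over $\FF_q$ it has at least $q^D$ rational points.
\end{proof}

\begin{lemma}
  \label{lem:restrict}
  Let $\beta$ be a bilinear map over $\FF_{q^t}$, and let $\beta^\downarrow$ be
  the same map regarded over $\FF_q$. Then
  \[
    \GR(\beta^\downarrow)=t\GR(\beta),\qquad
    \AR(\beta^\downarrow)=t\AR(\beta),\qquad
    \SR(\beta^\downarrow)\le t\SR(\beta).
  \]
\end{lemma}
\begin{proof}
  The two maps have the same bias, which proves the second claim. The third
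  follows because restriction of scalars multiplies dimensions by $t$. For the
  first, note that $\FF_{q^t}\otimes_{\FF_q}\bar\FF_q\cong\bar\FF_q^{\,t}$. Over
  $\bar\FF_q$, the map $\beta^\downarrow$ therefore becomes the direct sum of
  the $t$ Galois conjugates of $\beta$. Its zero set is the product of theirs,
  and each factor has dimension $\dim Z(\beta)$.
\end{proof}

\section{Graphs with leaves attached}
\label{s:graphs}

Let $\Gamma=(V,E)$ be a graph. We begin with Rossmann's rank formula, stated
here for kernels rather than cokernels.

\begin{lemma}[{\cite[Lemma~3.2]{Ros}}]
  \label{lem:ros}
  If $x$ has support $U$, then
  $\rk\beta_\Gamma(x,\cdot)=\card{\Nbh[U]}-\comp(U)$.
\end{lemma}
\begin{proof}
  An edge with no endpoint in $U$ imposes no condition on $y$. An edge $uw$ with
  $u\in U$ and $w\notin U$ imposes $y_w=0$. An edge $uv$ inside $U$ imposes
  $y_u/x_u=y_v/x_v$. The kernel thus has one free parameter for each component
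  of $\Gamma[U]$ and one for each vertex outside $\Nbh[U]$.
\end{proof}

As in \cite[\S7.1]{Ros}, put
$\eta(\Gamma)=\max_{U\subset V}\bigl(\comp(U)-\bdry(U)\bigr)$.

\begin{prop}
  \label{prop:graph}
  $\GR(\beta_\Gamma)=\card V-\eta(\Gamma)$. Over $\FF_q$, we have
  $\bias(\beta_\Gamma)\le2^{\card V}q^{\eta(\Gamma)-\card V}$.
\end{prop}
\begin{proof}
  The vectors with support $U$ form a set of codimension $\card V-\card U$. By
  Lemma~\ref{lem:ros}, this set contributes $\card V+\bdry(U)-\comp(U)$ to the
  minimum in \eqref{eq:strata}. Over $\FF_q$, it has at most $q^{\card U}$
  elements, so it contributes at most $q^{\comp(U)-\bdry(U)-\card V}$ to
  \eqref{eq:bias}. There are $2^{\card V}$ supports.
\end{proof}

Let $\Gamma^\circ$ be obtained from $\Gamma$ by adding, for each $u\in V$, a new
vertex $u'$ adjacent only to $u$.

\begin{prop}
  \label{prop:leaves}
  Let $\Gamma$ have $n$ vertices and write $\alpha=\alpha(\Gamma)$. Then
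  $\eta(\Gamma^\circ)=\alpha$, and over every field,
  \[
    \GR(\beta_{\Gamma^\circ})=\SR(\beta_{\Gamma^\circ})=2n-\alpha.
  \]
  Over $\FF_q$, we have
  $q^{\alpha-2n}\le\bias(\beta_{\Gamma^\circ})\le4^n\,q^{\alpha-2n}$.
\end{prop}
\begin{proof}
  Let $U$ be a set of vertices of $\Gamma^\circ$. From each component of
  $\Gamma^\circ[U]$ that meets $V$, choose one vertex in $V$. The chosen vertices
  are independent in $\Gamma$, so there are at most $\alpha$ such components.
  Every other component is a single leaf $u'$ with $u\notin U$. In that case
  $u\in\Nbh[U]\setminus U$, so there are at most $\bdry(U)$ of these. Thus
  $\eta(\Gamma^\circ)\le\alpha$, and Proposition~\ref{prop:graph} yields
  $\GR(\beta_{\Gamma^\circ})\ge2n-\alpha$.

  Next, let $I\subset V$ be independent of size $\alpha$. Let $X=Y$ be the space
  of vectors that vanish on $V\setminus I$; it has codimension $n-\alpha$. On
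  $X\times Y$, every coordinate of $\beta_{\Gamma^\circ}$ indexed by an edge
  meeting $V\setminus I$ vanishes. This leaves only the $\alpha$ edges $uu'$
  with $u\in I$. Hence
  \[
    \SR(\beta_{\Gamma^\circ})\le2(n-\alpha)+\alpha=2n-\alpha.
  \]
  All claims now follow from Lemma~\ref{lem:SR} and
  Proposition~\ref{prop:graph}.
\end{proof}

\section{Proof of Theorem~\ref{thm:universal}}
\label{s:universal}

We keep the notation of \S\ref{ss:maps}. Let $F$ be a field containing $K$. Call
$(x,y)\in\Mat_n(F)^2$ \textbf{admissible} if the first two blocks of
\eqref{eq:betaf} vanish. These blocks do not involve $a$ or $b$.

\begin{lemma}
  \label{lem:admissible}
  A pair $(x,y)$ is admissible if and only if one of the following holds.
  \begin{enumerate}[(i)]
  \item $x=0$ or $y=0$.
  \item\label{adm2} $x=v\xi^\top$ and $y=v\zeta^\top$ for non-zero
    $v,\xi,\zeta\in F^n$ with $f_1(v)=\dotsb=f_m(v)=0$.
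  \end{enumerate}
  In case \ref{adm2}, the triple $(v,\xi,\zeta)$ is unique up to replacing it by
  $(sv,s^{-1}\xi,s^{-1}\zeta)$ for $s\in F^\times$.
\end{lemma}
\begin{proof}
  Pairs with $x=0$ or $y=0$ are admissible, so suppose that both are non-zero.
  The first block vanishes exactly when every non-zero column of $x$ is
  proportional to every non-zero column of $y$. This means that all columns of
  $x$ and $y$ lie on one line $Fv$. That line is determined by $(x,y)$, and a
  choice of $v$ determines $\xi$ and $\zeta$. Finally,
  $x^\top C_j\,y=f_j(v)\,\xi\zeta^\top$ and $\xi\zeta^\top\ne0$.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:ros}.

\begin{lemma}
  \label{lem:leaf}
  Let $x,y\in\Mat_n(F)$, and suppose that their columns together span a space of
  dimension $r$. Then the pairs $(a,b)\in\Mat_{n\times\mu}(F)^2$ with $xb=ya$
  form a vector space of dimension $\mu(2n-r)$.
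\end{lemma}
\begin{proof}
  The equation says that each of the $\mu$ columns of the $2n\times\mu$ matrix
  $\bigl(\begin{smallmatrix}b\\-a\end{smallmatrix}\bigr)$ lies in the kernel of
  the $n\times2n$ matrix $(x\mid y)$. The latter has rank $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
  Project $Z(\beta_f)$ to the admissible pairs $(x,y)$ over $\bar K$. We split
  these pairs into constructible sets on which the fibre dimension in
  Lemma~\ref{lem:leaf} is constant.
  \begin{enumerate}[1.]
  \item The fibre over $(0,0)$ has dimension $2n\mu$.
  \item Consider the pairs in which one matrix is zero and the other has rank
    $r\ge1$. They form a set of dimension $r(2n-r)$. As $\mu=2n-1$, its preimage
    has dimension
    \[
      r(2n-r)+\mu(2n-r)=2n\mu-r(r-1)\le2n\mu.
    \]
  \item Pairs with $x\ne0\ne y$ exist if and only if $W_f\ne\{0\}$. In that
    case, Lemma~\ref{lem:admissible} shows that they form a set of dimension
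    $\dim W_f+2n-1=\dim W_f+\mu$. Their columns span a line, so the preimage has
    dimension
    \[
      \dim W_f+\mu+\mu(2n-1)=2n\mu+\dim W_f.
    \]
  \end{enumerate}
  Whether or not $W_f=\{0\}$, we obtain $\dim Z(\beta_f)=2n\mu+\dim W_f$. The
  ambient space has dimension $2n^2+2n\mu$, so $\GR(\beta_f)=2n^2-\dim W_f$.

  Now let $K=\FF_q$ and apply both lemmas with $F=\FF_q$. For each $r\ge1$,
  there are $2R_{n,r}(q)$ pairs of the second kind. There are
  $(q^n-1)^2\card{P_f(\FF_q)}$ pairs of the third kind. The number of rational
  zeros of $\beta_f$ is therefore
  \[
    q^{2n\mu}+2\sum_{r=1}^nR_{n,r}(q)\,q^{\mu(2n-r)}
    +(q^n-1)^2\card{P_f(\FF_q)}\,q^{\mu(2n-1)}.
  \]
  Dividing by $q^{2n^2+2n\mu}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
  \ref{cor:equiv} The coordinates of $\beta$ are quadratic forms in $d_1+d_2$
  variables with zero set $Z(\beta)$. This reduces (a) to (b). Conversely,
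  Theorem~\ref{thm:universal} shows that $\dim W_f\ge d$ if and only if
  $\GR(\beta_f)\le2n^2-d$.

  \ref{cor:NP} This follows from Proposition~\ref{prop:leaves}, since computing
  independence numbers is NP-hard.

  \ref{cor:sharpP} Given a graph $\Gamma=(V,E)$, take a variable $v_0$ and
  variables $v_u$ for $u\in V$. Let $f$ consist of the forms $v_u(v_u-v_0)$ for
  $u\in V$ and $v_uv_w$ for $uw\in E$. A non-trivial zero has $v_0\ne0$. After
  scaling so that $v_0=1$, the remaining coordinates form the indicator vector
  of an independent set. Thus $\card{P_f(\FF_q)}$ is the number of independent
  sets of $\Gamma$, which is \#P-hard to compute~\cite{PB}. By
  Theorem~\ref{thm:universal}, this number can be recovered from
  $\bias(\beta_f)$ in polynomial time, using
  $R_{n,r}(q)=\prod_{i=0}^{r-1}(q^n-q^i)^2/(q^r-q^i)$.
\end{proof}

\begin{rem}
  Let $K=\bar K$. Then $\SR(\beta_f)<2n^2$ if and only if $W_f\ne\{0\}$. One
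  direction follows from Theorem~\ref{thm:universal} and Lemma~\ref{lem:SR}. For
  the other, let $0\ne v\in W_f$ and require all columns of $x$ and $y$ to lie
  in $Kv$. This imposes $2n(n-1)$ linear conditions, after which $\beta_f$ takes
  values in a space of dimension $\mu$. Hence $\SR(\beta_f)\le2n^2-1$. Every
  tensor parameter lying between $\GR$ and $\SR$ is therefore at least as hard
  to compute as the solvability of homogeneous quadratic systems.\end{rem}

\section{Hypergraphs and random coefficients}
\label{s:hyper}

Let $H\subset I\times J\times L$ be a tripartite $3$-uniform hypergraph with
$h=\card I+\card J+\card L$ vertices. Let $\tau(H)$ be the least size of a set of
vertices meeting every edge. For $U\subset I$ and $U'\subset J$, let
$\Nbh(U,U')$ be the set of those $l\in L$ that lie on an edge in
$U\times U'\times L$. Then
\begin{equation}
  \label{eq:tau}
  \tau(H)=\min_{U,U'}\bigl(\card{I\setminus U}+\card{J\setminus U'}
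  +\card{\Nbh(U,U')}\bigr).
\end{equation}
For $\gamma\in K^H$, define $\beta_\gamma\colon K^I\times K^J\to K^L$ by
\[
  \beta_\gamma(x,y)_l=\sum_{(i,j,l)\in H}\gamma_{ijl}\,x_iy_j.
\]
Restricting to vectors supported in $U$ and $U'$ shows that
$\SR(\beta_\gamma)\le\tau(H)$. For random $\gamma$, the supports also control
the other two ranks.

\begin{prop}
  \label{prop:random}
  Let $S\subset K$ be finite with $\card S\ge2^{h+3}$, and choose
  $\gamma\in S^H$ uniformly.
  \begin{enumerate}[(i)]
  \item\label{rand1} With probability at least $7/8$, we have
    $\GR(\beta_\gamma)=\SR(\beta_\gamma)=\tau(H)$.
  \item\label{rand2} If $S=K=\FF_Q$, then with probability at least $7/8$, we
    have $\AR(\beta_\gamma)\ge\tau(H)-(h+3)/\log_2Q$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \ref{rand1} Fix $U$ and $U'$, and write $\Nbh(U,U')=\{l_1,\dotsc,l_s\}$. Let
  $O_0$ be the torus of all pairs $(x,y)$ over $\bar K$ with supports $U$ and
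  $U'$. Let $O_k\subset O_0$ be the set on which the coordinates
  $l_1,\dotsc,l_k$ of $\beta_\gamma$ vanish. By B\'ezout's
  inequality~\cite{Hei}, $O_k$ has at most $2^k$ irreducible components.

  Condition on the coefficients that define $O_{k-1}$, and choose a point on
  each of its components. At such a point, $\beta_\gamma(x,y)_{l_k}$ is a
  non-zero linear form in the coefficients $\gamma_{ijl_k}$. These are
  independent of the coefficients already fixed, so the form vanishes with
  probability at most $1/\card S$. If it vanishes at none of the chosen points,
  then $O_k$ is empty or has smaller dimension than $O_{k-1}$.

  Except with probability $\sum_{k\le s}2^{k-1}/\card S\le2^{\card L}/\card S$,
  the set $O_s=Z(\beta_\gamma)\cap O_0$ is therefore empty or of dimension at
  most $\card U+\card{U'}-s$. There are $2^{\card I+\card J}$ choices of
  $(U,U')$. With probability at least $1-2^h/\card S\ge7/8$, the bound holds for
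  all of them. In that event, \eqref{eq:tau} gives
  $\GR(\beta_\gamma)\ge\tau(H)$. Now use Lemma~\ref{lem:SR}.

  \ref{rand2} For fixed $(x,y)$ with supports $U$ and $U'$, the vector
  $\beta_\gamma(x,y)$ is uniformly distributed in $\FF_Q^{\Nbh(U,U')}$. Summing
  over supports, the expected value of $\bias(\beta_\gamma)$ is at most
  \[
    \sum_{U,U'}Q^{-\card{I\setminus U}-\card{J\setminus U'}-\card{\Nbh(U,U')}}
    \le2^hQ^{-\tau(H)}.
  \]
  Markov's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
\label{s:gap}

We rely on two published hardness results.

\begin{thm}[{\cite{KMS17,DKKMS,KMS23}}]
  \label{thm:KMS}
  For each sufficiently small $\delta>0$, it is NP-hard to distinguish
  $n$-vertex graphs with $\alpha(\Gamma)\ge(1-1/\sqrt2-\delta)n$ from those with
  $\alpha(\Gamma)\le\delta n$.
\end{thm}

\begin{thm}[{\cite{GSS}}]
  \label{thm:GSS}
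  Assume the Unique Games Conjecture. For each $\delta>0$, it is NP-hard to
  approximate $\tau(H)$ within a factor $3/2-\delta$, where $H$ is a tripartite
  $3$-uniform hypergraph with a given tripartition.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Fix a small $\delta>0$.

  \ref{thm:gap1} Let $\Gamma$ have $n$ vertices and independence number
  $\alpha$. If $\rho$ is $\GR$ or $\SR$, then put $t=1$ and
  $\beta=\beta_{\Gamma^\circ}$. If $\rho=\AR$ and $K=\FF_q$, then put
  $t=\lceil2/\delta\rceil$, form $\beta_{\Gamma^\circ}$ over $\FF_{q^t}$, and let
  $\beta=\beta_{\Gamma^\circ}^\downarrow$. In both cases, $\beta$ can be written
  down in polynomial time. Proposition~\ref{prop:leaves} and
  Lemma~\ref{lem:restrict} give
  \[
    2n-\alpha-\delta n\le\rho(\beta)/t\le2n-\alpha;
  \]
  for $\AR$, we used $\log_{q^t}(4^n)\le2n/t\le\delta n$.

  In the first case of Theorem~\ref{thm:KMS}, we thus have
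  $\rho(\beta)\le(1+1/\sqrt2+\delta)tn$. In the second, we have
  $\rho(\beta)\ge(2-2\delta)tn$. As $\delta\to0$, the ratio of these bounds
  tends to $2/(1+1/\sqrt2)=4-2\sqrt2$.

  \ref{thm:gap2} Let $H$ have $h$ vertices and at least one edge. We construct a
  random tensor $\beta$ and an integer $t$ in polynomial time such that
  \begin{equation}
    \label{eq:sandwich}
    (1-\delta)\,t\,\tau(H)\le\rho(\beta)\le t\,\tau(H)
  \end{equation}
  with probability at least $3/4$.

  If $K$ has characteristic zero, then take $t=1$ and $\beta=\beta_\gamma$ with
  $S=\{1,\dotsc,2^{h+3}\}$, and apply
  Proposition~\ref{prop:random}\ref{rand1}.

  If $K=\FF_q$, then take $t=\lceil(h+3)/\delta\rceil$. The field $\FF_{q^t}$
  can be constructed in time polynomial in $t$. Form $\beta_\gamma$ over it with
  $S=\FF_{q^t}$, and put $\beta=\beta_\gamma^\downarrow$. With probability at
  least $3/4$, both conclusions of Proposition~\ref{prop:random} hold. As
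  $\tau(H)\ge1$, Lemmas~\ref{lem:SR} and~\ref{lem:restrict} then yield
  \eqref{eq:sandwich} for all three ranks.

  If $K$ is infinite of characteristic $p$, then use the tensor just constructed
  over $\FF_p$. Extending scalars preserves $\GR$ and cannot increase $\SR$, so
  \eqref{eq:sandwich} persists.

  Suppose now that a randomised algorithm approximates $\rho$ within a factor
  $3/2-\varepsilon$. By taking medians, we may assume that it fails with
  probability at most $1/12$. Run it on $\beta$ and divide the result by
  $(1-\delta)t$. With probability at least $2/3$, this approximates $\tau(H)$
  within a factor $(3/2-\varepsilon)/(1-\delta)$. For small $\delta$,
  Theorem~\ref{thm:GSS} then implies $\mathrm{NP}\subset\mathrm{BPP}$.
\end{proof}

\section{Applications to class numbers}
\label{s:groups}

The graphical group $\GG_\Gamma(\FF_Q)$ from \cite{Ros} can be realised on the
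set $\FF_Q^V\times\FF_Q^E$ with multiplication
\[
  (x,z)(y,w)=\bigl(x+y,\ z+w+(x_uy_v)_{uv\in E,\,u<v}\bigr).
\]
It has class at most $2$. The elements $(x,z)$ and $(y,w)$ commute if and only
if $\beta_\Gamma(x,y)=0$. The class number $\cn(G)$ of a finite group $G$ is
$\card G$ times the probability that two random elements commute. Hence
\begin{equation}
  \label{eq:classnumber}
  \cn(\GG_\Gamma(\FF_Q))=Q^{\card V+\card E}\bias(\beta_\Gamma).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
  By \cite{AK}, there exists $\delta>0$ such that approximating $\alpha(\Gamma)$
  within a factor $1+\delta$ is NP-hard for graphs of maximum degree at most
  $3$. Fix a power $Q$ of $p$ with $\log_2Q\ge12/\delta$, and put
  $\kappa=2/(5Q^3)$.

  Let $\Gamma$ be such a graph with $n$ vertices, and write
  $\alpha=\alpha(\Gamma)$. Then $\alpha\ge n/4$, and $\Gamma^\circ$ has
  $e\le5n/2$ edges. Put $G=\GG_{\Gamma^\circ}(\FF_Q)$. By
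  \eqref{eq:classnumber} and Proposition~\ref{prop:leaves},
  \[
    Q^{e+\alpha}\le\cn(G)\le4^nQ^{e+\alpha}.
  \]

  For each edge $uv$ of $\Gamma^\circ$, the map $(x,z)\mapsto(x_u,x_v,z_{uv})$
  is a homomorphism from $G$ to the Heisenberg group of order $Q^3$. These maps
  are jointly injective, because $\Gamma^\circ$ has no isolated vertices. Letting
  each Heisenberg group act regularly, we obtain a faithful action of $G$ of
  degree $N=Q^3e$. Generating permutations can be computed in polynomial time,
  and $\kappa N\le n$.

  If $\hat k$ approximates $\cn(G)$ within a factor $2^{\kappa N}$, then
  \[
    \alpha\le\log_Q\hat k-e\le\alpha+\frac{3n}{\log_2Q}\le(1+\delta)\alpha.
  \]
  Rounding $\log_Q\hat k-e$ down thus approximates $\alpha$ within a factor
  $1+\delta$.
\end{proof}

\begin{rem}
  Proposition~\ref{prop:leaves} also answers two questions from
  \cite[\S\S1.4, 7.1]{Ros}. It shows that computing $\eta(\Gamma)$ is NP-hard.
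  The class-counting polynomial of $\Gamma$ has degree $\card E+\eta(\Gamma)$,
  so computing that polynomial is NP-hard as well.
\end{rem}

\end{document}
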